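\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\del{\partial}
\newcommand\ii{{\mathrm i}}
\newcommand\HA{H_A(\beta)}
\newcommand\minus{\smallsetminus}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Fractional integrals and the parameters of $A$-hypergeometric series}
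\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkesch, Forsg{\aa}rd and Matusevich proved that the series solutions of an
$A$-hypergeometric system are holomorphic in the parameter along the strata of
an explicit hyperplane arrangement. We give a short proof, in which the solutions
at one point of a stratum are carried to those at another by a fractional
integral. The same proof covers the confluent case.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

With $\theta=z\,d/dz$, the Gauss hypergeometric operator is
\[
L_{a,b,c}=\theta(\theta+c-1)-z(\theta+a)(\theta+b).
\]
For $c=1$, one of its solutions at the origin involves $\log(z)$. We can see how
this solution depends on $a$ without computing any of its coefficients. Suppose
that $a,a+t\notin\ZZ$, let $f(s)=\Gamma(s+a+t)/\Gamma(s+a)$, and let $f(\theta)$
act on series term by term:
\[
z^k\mapsto f(k)z^k,\qquad z^k\log(z)\mapsto f(k)z^k\log(z)+f'(k)z^k .
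\]
The functional equation of $\Gamma$ gives
$f(\theta)L_{a,b,1}=L_{a+t,b,1}f(\theta)$, so $f(\theta)$ takes solutions to
solutions. It is invertible and holomorphic in $t$. It also preserves the radius of
convergence, because $f(k+1)/f(k)\to1$. The purpose of this article is to show that this
observation proves the main results of~\cite{BFM} on
$A$-hypergeometric systems.

Fix an integer $d\times n$ matrix $A=[a_{ij}]$ whose columns $a_1,\dots,a_n$
generate $\ZZ^d$. We call $A$ \emph{homogeneous} if its row span contains
$(1,\dots,1)$. Let $D$ be the Weyl algebra in $x_1,\dots,x_n,\del_1,\dots,\del_n$,
and put $\theta_j=x_j\del_j$.

\begin{definition}[\cite{GKZ}]
The \emph{$A$-hypergeometric system} $\HA$ with parameter $\beta\in\CC^d$ is the left
ideal of $D$ generated by
\[
\del^{u_+}-\del^{u_-}\quad(u\in\ker_\ZZ(A))
\qquad\text{and}\qquad
(A\theta)_i-\beta_i\quad(i=1,\dots,d),
\]
where $u_+,u_-\in\NN^n$ are the positive and negative parts of $u$.
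\end{definition}

The dimension of the solution space can jump as $\beta$ varies~\cite{MMW}, so a basis of
solutions that is holomorphic in $\beta$ can only be expected after $\CC^d$ has been stratified.
For $w\in\RR^n_{>0}$, let $\Delta_w$ consist of the sets
$\sigma\subseteq\{1,\dots,n\}$ for which some $c\in\RR^d$ satisfies
\begin{equation}
\label{eqn:face}
c\cdot a_j=w_j\quad(j\in\sigma),\qquad c\cdot a_j<w_j\quad(j\notin\sigma).
\end{equation}
We call $w$ a \emph{weight vector} if each $\sigma\in\Delta_w$ indexes linearly
independent columns. This holds whenever $w$ defines a monomial initial ideal
of the toric ideal of $A$, as is assumed in~\cite{BFM}. Then $\Delta_w$ is the
\emph{coherent triangulation} induced by $w$. It is a simplicial complex, its
maximal faces have $d$ elements, and the cones spanned by its faces cover the cone spanned by
$a_1,\dots,a_n$; see~\cite[Chapter~8]{Stu}. We write $\CC\sigma$ for the span of
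$\{a_j\mid j\in\sigma\}$.

Consider the locally finite arrangement of hyperplanes
\begin{equation}
\label{eqn:arrangement}
p+\CC\tau,\qquad p\in\ZZ^d,\quad \tau\in\Delta_w,\quad \#\tau=d-1 .
\end{equation}
The \emph{stratum} $\mathscr S_i$ is the set of $\beta$ such that the
hyperplanes through $\beta$ intersect in codimension $i$. Two parameters are
in the same connected component of a stratum exactly when they lie on the same
hyperplanes. The following is~\cite[Theorem~1.2]{BFM}, with its conclusion
written out in full.

\begin{theorem}
\label{thm:main}
Let $A$ be homogeneous and let $w$ be a weight vector. There is a nonempty open
set $U\subset\CC^n$, depending only on $A$ and $w$, with the following property.
For each connected component $S$ of each $\mathscr S_i$, there are
holomorphic functions $\varphi_1,\dots,\varphi_r$ on $U\times S$ such that, for
every $\beta\in S$, the functions $\varphi_k(\,\cdot\,;\beta)$ are the canonical series
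solutions of $\HA$ with respect to $w$, and form a basis of the solutions of $\HA$ at
every point of $U$.
\end{theorem}

Canonical series are recalled at the end of Section~\ref{sec:domain}. For
inhomogeneous $A$, the weight vector has to be restricted. Give $x^u\del^v$ the weight
$w\cdot(v-u)$, let $\ini_{(-w,w)}(\HA)$ be the left ideal generated by the
highest weight parts of the elements of $\HA$, and set
\[
C=\{w'\in\RR^n\mid \ini_{(-w',w')}(\HA)=\ini_{(-w,w)}(\HA)\text{ for all }\beta\in\CC^d\}.
\]

\begin{theorem}
\label{thm:confluent}
The conclusion of Theorem~\ref{thm:main} holds for any $A$, provided that
$(1,\dots,1)$ lies in the closure of $C$.
\end{theorem}

This gives~\cite[Theorem~1.3]{BFM}. Indeed, that theorem uses the triangulation of
$\conv(0,a_1,\dots,a_n)$ induced by $(0,w)$, whose simplices with vertex $0$ are
the sets $\{0\}\cup\sigma$ for $\sigma\in\Delta_w$. Its hyperplanes therefore include
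all of~\eqref{eqn:arrangement}. The assumption in~\cite{BFM} that $C$ and its dual
are full dimensional is not needed in either theorem.

\subsection{Relation to earlier work}

The only earlier proof of these theorems that we know is the one in~\cite{BFM}. It
finds a common domain of convergence using comprehensive Gr\"obner bases and
the theory of regular holonomic systems in~\cite{SST}. It then proves that the
coefficients are rational in the parameters, and obtains holomorphy by a double
induction with Horn series and Hadamard products. The confluent case is reduced
to the homogeneous one by means of a formula for the holonomic rank. We use none of these
steps. Our tools are the Nullstellensatz, linear ordinary differential equations,
and Cauchy's estimates.

The ingredients have the following sources. The formula for a fractional
integral as a gamma quotient in $\theta$, and its action on
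differential equations, are classical; see~\cite{Asa,Osh}, and~\cite{Koo} for the Gauss equation.
Antiderivatives of integer order were applied to logarithmic $A$-hypergeometric
series in~\cite[Section~3]{DMM} and~\cite[Proposition~4.2]{BFM}. Our main step is to let
that order be complex. Gamma quotients are estimated in the logarithm-free
case in~\cite[Theorem~3.1]{BFM}; see also~\cite[Lemma~1]{OT}. Closely related
normalizations of logarithmic coefficients appear in~\cite{OS,Oku}, where they
describe the formal solutions at a fixed parameter.
Section~\ref{sec:domain} combines the classical monodromy argument at a regular
singular point with the use of the Euler forms as a system of parameters,
as in~\cite{BGM}. For fixed $\beta$, such series expansions are due
to~\cite[Section~2.5]{SST} and, for confluent systems whose columns span a pointed cone,
to~\cite[Theorem~6.4]{DMM}.

\subsection*{Outline}
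Section~\ref{sec:domain} expands all solutions in series on a domain that is
independent of $\beta$. Section~\ref{sec:fractional} moves these series from one
parameter to another and proves Theorem~\ref{thm:main}. Homogeneity enters
only through the inequality~\eqref{eqn:degree}, which Section~\ref{sec:confluent} verifies in the
setting of Theorem~\ref{thm:confluent}.

\section{Series solutions on a common domain}
\label{sec:domain}

The aim of this section is Theorem~\ref{thm:domain}. We work in the coordinates
$y=\log(x)$, so that $x^v=e^{v\cdot y}$ and $\theta_j=\del/\del y_j$. For a vector or a
polynomial, $|\cdot|$ is the sum of the absolute values of its entries or coefficients.

For each $\tau\subseteq\{1,\dots,n\}$ that is not a face of $\Delta_w$, write
$\sum_{j\in\tau}a_j=\sum_{j\in\sigma}\lambda_ja_j$ with $\sigma\in\Delta_w$ and
$\lambda_j\in\QQ_{\geq0}$. Clearing denominators in
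$\sum_{j\in\tau}e_j-\sum_{j\in\sigma}\lambda_je_j$ gives $g\in\ker_\ZZ(A)$ with
\begin{equation}
\label{eqn:g}
\supp(g_+)\subseteq\tau,\qquad \supp(g_-)\in\Delta_w,\qquad w\cdot g>0 .
\end{equation}
The inequality holds because $w\cdot g=\sum_{j\notin\sigma}(w_j-c\cdot a_j)g_j$, with $c$ as
in~\eqref{eqn:face}, and $\tau\not\subseteq\sigma$. Let $G$ consist of one such $g$
for each $\tau$. In this section and the next, we assume only that
\begin{equation}
\label{eqn:degree}
|g_-|\leq|g_+|\qquad\text{for all }g\in G .
\end{equation}
If $A$ is homogeneous, this holds with equality.

For a number $\varepsilon>0$ to be chosen below, let
\[
\Omega=\{y\in\CC^n\mid |x^g|<\varepsilon\text{ for all }g\in G\}.
\]
This open set is convex and invariant under imaginary translations. It contains $-sw$
for all large real $s$.

\begin{definition}
\label{def:series}
A \emph{series of class $\alpha\in\CC^n$} is a sum
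$\sum_{u\in\ZZ^n}x^{\alpha+u}p_u(y)$, where the $p_u$ are polynomials of
bounded degree, such that
\begin{enumerate}
\item[(a)] $\sum_u|p_u|\,|x^u|<\infty$ for all $y\in\Omega$, and
\item[(b)] for each $R\in\RR$, only finitely many $u$ have $p_u\neq0$ and $w\cdot u\leq R$.
\end{enumerate}
Let $V_\alpha(\beta)$ be the space of such series that solve $\HA$, and let
$\sigma(\alpha)=\{j\mid\alpha_j\notin\ZZ\}$. Both depend only on $\alpha$ modulo $\ZZ^n$.
\end{definition}

Since $\Omega$ is open and $e^{\delta|u|}\leq\sum_{\eta\in\{\pm\delta\}^n}e^{u\cdot\eta}$,
condition (a) implies that for each point of $\Omega$ there is a $\delta>0$ such that
\begin{equation}
\label{eqn:room}
\sum_u e^{\delta|u|}\,|p_u|\,|x^u|\quad\text{converges uniformly near that point.}
\end{equation}
In particular, these series are holomorphic and can be differentiated term by term.

A finite sum of series, with classes distinct modulo $\ZZ^n$, vanishes as a function only if
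all its coefficients vanish. To see this, write it as $\sum_{\alpha,k}x^\alpha y^kf_{\alpha k}(x)$ with
Laurent series $f_{\alpha k}$. Its values at $y+2\pi\ii\ell$ form an exponential
polynomial in $\ell\in\ZZ^n$, which is zero only if all $f_{\alpha k}(x)$ are zero.
Thus a series solves $\HA$ if and only if it does so formally.

\begin{theorem}
\label{thm:domain}
There is an $\varepsilon>0$ such that the following hold for all $\beta\in\CC^d$.
\begin{enumerate}
\item The solution space of $\HA$ at any point of $\Omega$ is finite
dimensional and equals $\bigoplus_{\alpha\in\CC^n/\ZZ^n}V_\alpha(\beta)$.
\item If $V_\alpha(\beta)\neq0$, then $\beta\in A\alpha+\ZZ^d$ and $\sigma(\alpha)\in\Delta_w$.
\end{enumerate}
\end{theorem}

To prove this, we first pass to a first order system. For $k\in\NN^n$, let
$[\theta]_k=x^k\del^k=\prod_j\theta_j(\theta_j-1)\cdots(\theta_j-k_j+1)$. Every solution of
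$\HA$ is annihilated by the operators
\[
P_g=x^{g_+}(\del^{g_+}-\del^{g_-})=[\theta]_{g_+}-x^g[\theta]_{g_-},\qquad g\in G.
\]

\begin{lemma}
\label{lemma:system}
There are $\varepsilon>0$ and $m\geq1$, independent of $\beta$, with the following
property. For each $\beta$ there are bounded holomorphic matrices $B_1,\dots,B_n$ on $\Omega$ such
that, for every local solution $\varphi$ of $\HA$ in $\Omega$, the vector
$Y=(\theta^k\varphi)_{|k|<m}$ satisfies $\theta_jY=B_jY$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that $\xi\in\CC^n$ satisfies $A\xi=0$ and $\xi^{g_+}=0$ for all $g\in G$.
By~\eqref{eqn:g}, the support of $\xi$ is a face of $\Delta_w$. Its columns are
independent, so $\xi=0$. By the Nullstellensatz, there is an $m\geq1$ such that every
monomial of degree $m$ can be written as
\[
\xi^k=\sum_{g\in G}h_{kg}(\xi)\,\xi^{g_+}+\sum_{i=1}^dh_{ki}(\xi)\,(A\xi)_i ,
\]
with all summands homogeneous of degree $m$. Then $\varphi$ is annihilated by
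\[
\sum_gh_{kg}(\theta)P_g+\sum_ih_{ki}(\theta)\big((A\theta)_i-\beta_i\big)
=\theta^k-\sum_gx^g\,h_{kg}(\theta+g)[\theta]_{g_-}+q_k(\theta),
\]
where $q_k$ is a polynomial of degree less than $m$, and is the only term on the right that involves $\beta$.
By~\eqref{eqn:degree}, this operator has order at most $m$. Hence
$Z=(\theta^k\varphi)_{|k|=m}$ satisfies
\[
\Big(1-\sum_gx^gM_g\Big)Z=QY,
\]
where the $M_g$ are constant matrices independent of $\beta$, and the entries of $Q$
are linear combinations of $1$ and the $x^g$. Choose $\varepsilon$ with
$\varepsilon\sum_g\|M_g\|\leq1/2$ in operator norm. The matrix on the left then has a
bounded holomorphic inverse on $\Omega$. This proves the lemma, because each entry of $\theta_jY$ is
an entry of $Y$ or of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Take $\varepsilon$ from Lemma~\ref{lemma:system}, and let $\varphi$ be a solution near
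$y_0\in\Omega$. Along each segment from $y_0$, the lemma gives a linear ordinary
differential equation for $Y$ that depends holomorphically on the endpoint. Solving it
extends $\varphi$ to the convex set $\Omega$, and the extension solves $\HA$ by the identity
theorem. Since $Y(y_0)$ determines $\varphi$, the solution space is finite dimensional.
Since the $B_j$ are bounded, Gronwall's inequality gives $\varphi=O(e^{K|y|})$ on $\Omega$
for some $K>0$.

The translations $y\mapsto y+2\pi\ii e_j$ act on the solution space as commuting
automorphisms, so this space is the sum of their joint generalized eigenspaces. Let the row vector $\Phi$ be
a basis of one of them. Then
\[
\Phi(y+2\pi\ii e_j)=\Phi(y)\,e^{2\pi\ii(\alpha_j+N_j)}
\]
for some $\alpha\in\CC^n$ and commuting nilpotent matrices $N_j$. Put
$y\cdot N=\sum_jy_jN_j$. The vector $F=\Phi\,x^{-\alpha}e^{-y\cdot N}$ is invariant
under the translations, so it is a holomorphic function of $x$ on the Reinhardt domain
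$\exp(\Omega)$. There it has an absolutely convergent Laurent expansion
$\sum_uF_ux^u$. Thus
\[
\Phi=\sum_{u\in\ZZ^n}x^{\alpha+u}F_u\,e^{y\cdot N}.
\]
As $e^{y\cdot N}$ is polynomial in $y$, the entries of $\Phi$ satisfy condition (a).

For condition (b), enlarge $K$ so that $F=O(e^{K|y|})$. Choose $\delta>0$ so that
$w'\cdot g>0$ for all $g\in G$ and all $w'\in w+[-\delta,\delta]^n$. Cauchy's estimate on
the torus $\re(y)=-sw'$ gives $F_u=O(e^{s(K|w'|+w'\cdot u)})$ as $s\to\infty$. Hence
$F_u\neq0$ forces $w'\cdot u\geq-K|w'|$. With $w'_j=w_j-\delta\sign(u_j)$, this yields
\[
w\cdot u\geq\delta|u|-K(|w|+n\delta).
\]
So (b) holds, and part (1) is proved.

For part (2), take a nonzero $\varphi\in V_\alpha(\beta)$. By (b), it has a nonzero
term $x^vp(y)$ with $\re(w\cdot v)$ minimal. For a polynomial $q$, we have
$q(\theta)(x^vp)=x^v(q(v)p+\text{terms of lower degree})$, which vanishes only if
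$q(v)=0$. The Euler operators therefore give $Av=\beta$, so $\beta\in A\alpha+\ZZ^d$. For $g\in G$, the exponent
$v-g$ does not occur in $\varphi$, so $P_g\varphi=0$ gives $[v]_{g_+}=0$. Thus
$\supp(g_+)\not\subseteq\sigma(\alpha)$ for every $g\in G$, and
$\sigma(\alpha)\in\Delta_w$ by~\eqref{eqn:g}.
\end{proof}

We close this section by recalling canonical series. Order the monomials $x^vy^k$ first by
$\re(w\cdot v)$, then lexicographically by $(\re v,\im v)$, and then by any fixed
total order on the exponents $k$. By (b), each nonzero solution has a first monomial. The monomials that
arise in this way are the \emph{starting monomials}. By Gaussian elimination, their number $r$ is
the dimension of the solution space, and taking their coefficients
identifies that space with $\CC^r$. The \emph{canonical series solutions} are the
solutions that correspond to the standard basis of $\CC^r$. Different classes share no monomials, so each
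$V_\alpha(\beta)$ has a basis of canonical series.

In~\cite[Section~2.5]{SST}, canonical series are first constructed formally, and are then shown
to converge to a basis of solutions when $-\re(y)$ lies in a translate of an open cone containing $w$.
That region meets $\Omega$, so by uniqueness of coefficients the two descriptions agree.

\section{Fractional integrals move the parameters holomorphically}
\label{sec:fractional}

We now compare the spaces $V_\alpha(\beta)$ for different parameters, and then prove
Theorem~\ref{thm:main}. If $f$ is holomorphic near $v\in\CC^n$ and $p$ is a polynomial, define
\[
f(\theta)\,(x^vp)=x^v\,f(v+\nabla)p,\qquad\text{where}\quad
f(v+\nabla)p=\sum_{k\in\NN^n}\frac{f^{(k)}(v)}{k!}\,\frac{\del^kp}{\del y^k}.
\]
The sum is finite. This rule is multiplicative in $f$, has its usual meaning when
$f$ is a polynomial, and satisfies $f(\theta)x^b=x^bf(\theta+b)$.

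Fix $\alpha\in\CC^n$, write $\sigma=\sigma(\alpha)$, and let
\[
T_\alpha=\{t\in\CC^n\mid t_j=0\text{ for }j\notin\sigma,\ \ \alpha_j+t_j\notin\ZZ\text{ for }j\in\sigma\},
\]
an open subset of $\CC^\sigma$. For $t\in T_\alpha$, the \emph{fractional integral} of order $t$ is
\[
\del^{-t}=x^t\,\gamma_t(\theta),\qquad\text{where}\quad
\gamma_t(s)=\prod_{j\in\sigma}\frac{\Gamma(s_j+1)}{\Gamma(s_j+t_j+1)} .
\]
The function $\gamma_t$ is holomorphic and nonzero near each point of $\alpha+\ZZ^n$. We may
therefore apply $\del^{-t}$ to a series of class $\alpha$ term by term:
\begin{equation}
\label{eqn:transport}
\del^{-t}\sum_ux^{\alpha+u}p_u=\sum_ux^{\alpha+t+u}\,\gamma_t(\alpha+u+\nabla)p_u .
\end{equation}

\begin{theorem}
\label{thm:transport}
For each $t\in T_\alpha$, the map $\del^{-t}$ is an isomorphism from $V_\alpha(\beta)$ onto
$V_{\alpha+t}(\beta+At)$. For each $\varphi\in V_\alpha(\beta)$, the function
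$\del^{-t}\varphi$ is holomorphic for $(y,t)\in\Omega\times T_\alpha$.
\end{theorem}

\begin{proof}
Let $t$ range over a compact subset of $T_\alpha$. Let $s$ range over a closed polydisc
around $\alpha$, so small that $s_j$ and $s_j+t_j$ are never integers for $j\in\sigma$.
For such $j$, raising $u_j$ from $\ell-1$ to $\ell$ multiplies $\gamma_t(s+u)$ by
\[
\frac{s_j+\ell}{s_j+t_j+\ell}.
\]
This factor is continuous and nonzero, and it tends to $1$ uniformly as $\ell\to\pm\infty$.
Hence, for every $\delta>0$, we have $\gamma_t(s+u)=O(e^{\delta|u|})$ for $u\in\ZZ^n$,
uniformly in $s$ and $t$. By Cauchy's estimates in $s$, the same bound holds for each derivative
$\gamma_t^{(k)}(\alpha+u)$. The $p_u$ have bounded degree, so
\[
|\gamma_t(\alpha+u+\nabla)p_u|=O\big(e^{\delta|u|}\,|p_u|\big).
\]
By~\eqref{eqn:room}, the series~\eqref{eqn:transport} satisfies (a) and converges locally
uniformly on $\Omega\times T_\alpha$. Its sum is therefore holomorphic there. It inherits (b), so it is
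a series of class $\alpha+t$.

The functional equation of $\Gamma$ gives $(s_j+t_j)\gamma_t(s)=s_j\gamma_t(s-e_j)$ for every
$j$. Since $\del_j=x_j^{-1}\theta_j$, it follows that
\[
\del_j\,\del^{-t}=x^{t-e_j}(\theta_j+t_j)\gamma_t(\theta)
=x^{t-e_j}\gamma_t(\theta-e_j)\,\theta_j=\del^{-t}\,\del_j .
\]
Also $\theta_j\,\del^{-t}=\del^{-t}(\theta_j+t_j)$, so that
$(A\theta-\beta-At)\,\del^{-t}=\del^{-t}(A\theta-\beta)$. Thus $\del^{-t}$ maps
$V_\alpha(\beta)$ to $V_{\alpha+t}(\beta+At)$. Finally, $-t\in T_{\alpha+t}$ and
$\gamma_{-t}(s+t)\gamma_t(s)=1$, so the fractional integral of order $-t$ is the inverse map.
\end{proof}

\begin{corollary}
\label{cor:canonical}
The canonical series in $V_{\alpha+t}(\beta+At)$ are holomorphic for
$(y,t)\in\Omega\times T_\alpha$.
\end{corollary}

\begin{proof}
Consider the elements of $V_{\alpha+t}(\beta+At)$ in which no exponent precedes $\alpha+t+u$, and let
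$W_u(t)$ be the space of their polynomial coefficients at $x^{\alpha+t+u}$. Differentiating all
the polynomial coefficients of a series with respect to $y_j$ commutes with the action of $D$, so
$W_u(0)$ is closed under differentiation. By Theorem~\ref{thm:transport} and the
invertibility of the operators $\gamma_t(\alpha+u+\nabla)$,
\[
W_u(t)=\gamma_t(\alpha+u+\nabla)W_u(0)=W_u(0).
\]
Hence the starting monomials of $V_{\alpha+t}(\beta+At)$ are $x^t$ times those of
$V_\alpha(\beta)$. Let the row vector $\Phi$ be a basis of $V_\alpha(\beta)$, and let the columns of
$M(t)$ list the coefficients of these monomials in the entries of $\del^{-t}\Phi$. The matrix $M(t)$ is
invertible, and it is holomorphic by~\eqref{eqn:transport}. The canonical series are the entries of
$(\del^{-t}\Phi)M(t)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the image of $\{y\in\Omega\mid|\im y_j|<\pi\text{ for all }j\}$ under $\exp$, and
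let $\bar\beta,\beta\in S$. If $\sigma\in\Delta_w$ lies in the maximal face $\rho$ and $p\in\ZZ^d$, then $p+\CC\sigma$
is the intersection of the hyperplanes $p+\CC(\rho\minus\{j\})$ for $j\in\rho\minus\sigma$.
Since $\bar\beta$ and $\beta$ lie on the same hyperplanes~\eqref{eqn:arrangement},
\begin{equation}
\label{eqn:stratum}
\text{if $\sigma\in\Delta_w$ and one of $\bar\beta,\beta$ is in $\ZZ^d+\CC\sigma$, then
$\beta-\bar\beta\in\CC\sigma$.}
\end{equation}

Suppose that $V_\alpha(\bar\beta)\neq0$, and put $\sigma=\sigma(\alpha)$. By
Theorem~\ref{thm:domain}(2), we have $\sigma\in\Delta_w$ and $\bar\beta\in\ZZ^d+\CC\sigma$. Hence
$\beta-\bar\beta=At$ for a unique $t=t_\alpha(\beta)$ supported on $\sigma$, and $t$ is an affine
function of $\beta$. We claim that $t\in T_\alpha$. If $\alpha_j+t_j\in\ZZ$ for some $j\in\sigma$, then
\[
\beta\in A(\alpha+t)+\ZZ^d\subseteq\ZZ^d+\CC(\sigma\minus\{j\}).
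\]
By~\eqref{eqn:stratum} this forces $t_j=0$, which contradicts $\alpha_j\notin\ZZ$.

By Theorem~\ref{thm:transport}, the rule $\alpha\mapsto\alpha+t_\alpha(\beta)$ sends the classes in
$\CC^n/\ZZ^n$ that occur at $\bar\beta$ to classes that occur at $\beta$. It preserves
$\sigma(\alpha)$, so exchanging $\bar\beta$ and $\beta$ gives its inverse. Now fix $\bar\beta$.
By Theorem~\ref{thm:domain}(1), for every $\beta\in S$ the solution space of $\HA$ at any point of
$U$ is
\[
\bigoplus_{V_\alpha(\bar\beta)\neq0}V_{\alpha+t_\alpha(\beta)}(\beta)
=\bigoplus_{V_\alpha(\bar\beta)\neq0}\del^{-t_\alpha(\beta)}\,V_\alpha(\bar\beta).
\]
By Corollary~\ref{cor:canonical}, the canonical series in each summand are holomorphic on
$U\times S$.
\end{proof}

\section{Confluent systems}
\label{sec:confluent}

Here $A$ is arbitrary. Sections~\ref{sec:domain} and~\ref{sec:fractional} used homogeneity only
through~\eqref{eqn:degree}, so it suffices to derive that inequality from the hypothesis on $C$.

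\begin{proof}[Proof of Theorem~\ref{thm:confluent}]
Let $g\in G$. Put $\sigma=\supp(g_-)\in\Delta_w$ and $v=\frac12\sum_{j\in\sigma}e_j$.
Termwise differentiation shows that the gamma series of~\cite{GKZ},
\[
\psi=\sum_{u\in\ker_\ZZ(A)}\frac{x^{v+u}}{\prod_j\Gamma(v_j+u_j+1)},
\]
is a formal solution of $H_A(Av)$. Its nonzero terms have $u_j\geq0$ for $j\notin\sigma$. With
$c$ as in~\eqref{eqn:face}, they satisfy
$w\cdot u=\sum_{j\notin\sigma}(w_j-c\cdot a_j)u_j\geq0$. Equality forces $\supp(u)\subseteq\sigma$, and hence
$u=0$. So the lowest weight part of $\psi$ is a nonzero multiple of $x^v$. Taking lowest weight parts
in $P\psi=0$, for $P\in H_A(Av)$, shows that $\ini_{(-w,w)}(H_A(Av))$ annihilates $x^v$.

If some $w'\in C$ had $w'\cdot g<0$, this ideal would contain
$\ini_{(-w',w')}(\del^{g_-}-\del^{g_+})=\del^{g_-}$. But $\del^{g_-}x^v\neq0$. Therefore
$w'\cdot g\geq0$ on $C$, and so also on its closure. Taking $w'=(1,\dots,1)$
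gives~\eqref{eqn:degree}.
\end{proof}

\begin{thebibliography}{MMW}

\bibitem[Asa]{Asa}
A.~Asada, \emph{Fractional calculus and gamma function}, RIMS K\^oky\^uroku, no.~1692.

\bibitem[BFM]{BFM}
C.~Berkesch Zamaere, J.~Forsg{\aa}rd, and L.~F. Matusevich, \emph{On the parametric behavior of
$A$-hypergeometric series}, arXiv:1603.08954 (2016).

\bibitem[BGM]{BGM}
C.~Berkesch Zamaere, S.~Griffeth, and E.~Miller, \emph{Systems of parameters and holonomicity of
$A$-hypergeometric systems}, Pacific J. Math. \textbf{276} (2015), 281--286.

\bibitem[DMM]{DMM}
A.~Dickenstein, F.~N. Mart\'inez, and L.~F. Matusevich, \emph{Nilsson solutions for irregular
$A$-hypergeometric systems}, Rev. Mat. Iberoam. \textbf{28} (2012), 723--758.

\bibitem[GKZ]{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Hypergeometric functions and toral
manifolds}, Funct. Anal. Appl. \textbf{23} (1989), 94--106.

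\bibitem[Koo]{Koo}
T.~H. Koornwinder, \emph{Fractional integral and generalized Stieltjes transforms for
hypergeometric functions as transmutation operators}, arXiv:1504.08144 (2015).

\bibitem[MMW]{MMW}
L.~F. Matusevich, E.~Miller, and U.~Walther, \emph{Homological methods for hypergeometric
families}, J. Amer. Math. Soc. \textbf{18} (2005), 919--941.

\bibitem[OT]{OT}
K.~Ohara and N.~Takayama, \emph{Holonomic rank of $A$-hypergeometric differential-difference
equations}, J. Pure Appl. Algebra \textbf{213} (2009), 1536--1544.

\bibitem[Oku]{Oku}
G.~Okuyama, \emph{Finite directional coefficient modules over Euler fibers of $A$-hypergeometric
systems}, arXiv:2609.02449 (2026).

\bibitem[OS]{OS}
G.~Okuyama and M.~Saito, \emph{Logarithmic $A$-hypergeometric series III}, arXiv:2504.02501 (2025).

\bibitem[Osh]{Osh}
T.~Oshima, \emph{Fractional calculus of Weyl algebra and Fuchsian differential equations}, MSJ
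Memoirs, vol.~28, Mathematical Society of Japan, 2012.

\bibitem[SST]{SST}
M.~Saito, B.~Sturmfels, and N.~Takayama, \emph{Gr\"obner deformations of hypergeometric
differential equations}, Algorithms and Computation in Mathematics, vol.~6, Springer, 2000.

\bibitem[Stu]{Stu}
B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series, vol.~8,
American Mathematical Society, 1996.

\end{thebibliography}
\end{document}
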